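# A short proof of approximate decay of correlations under chaotic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giulietti, Marmi and Tanzi proved that a Lipschitz system forced by a strongly expanding map has exponential decay of correlations up to a small error, provided that its randomly forced counterpart is uniformly ergodic. We give a short, elementary proof. Resampling the forcing variable inside its branch domain turns the system into a Markov chain. This chain mixes by Doeblin's argument, and the true system follows it with an error $O(1/\sigma)$ per step, where $\sigma$ is the expansion. The proof gives explicit constants and an error $O(\sigma^{-\gamma})$ in the general case.

## 1. The theorem

### Setting

Let $\Omega=\mathbb T^d$, with Lebesgue measure $m$, and let $X$ be a compact metric space. In [GMT], $X$ is a torus. We write all distances as $|\cdot-\cdot|$, and we put $\operatorname{osc}u=\sup u-\inf u$ and $\mu(u)=\int u\,d\mu$.

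Consider the skew product
$$F(\omega,x)=(g(\omega),f(\omega,x))$$
on $\Omega\times X$, and let $\pi_2$ be the projection to $X$. The hypotheses are those of [GMT].

**(H1) Expansion.** The map $g$ is a $C^2$ local diffeomorphism, and $\|g'(\omega)v\|\ge\sigma\|v\|$ for all $\omega,v$, where $\sigma>1$.

**(H2) Distortion.** With $J=|\det g'|$, every local inverse $h$ of $g$ satisfies $\|\nabla(\log J\circ h)\|\le D$.

**(H3) Lipschitz fibre maps.** We have $|f(\omega,x)-f(\omega',x')|\le L(|\omega-\omega'|+|x-x'|)$. Enlarging $L$, we assume $L\ge2$.

It is classical that $g$ has a unique absolutely continuous invariant probability measure $\nu$ (see [V]). Independent forcing with law $\nu$ gives a Markov chain on $X$, with operator
$$P\varphi(x)=\int\varphi(f(\omega,x))\,d\nu(\omega).$$

**(H4) Uniform ergodicity.** There are $C>0$ and $\lambda\in(0,1)$ such that $\operatorname{osc}P^n\varphi\le C\lambda^n\operatorname{osc}\varphi$ for all $n$ and all bounded Borel $\varphi$.

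Two of these are phrased differently in [GMT]. There, distortion is the bound $J(h_i\omega)/J(h_i\omega')\le e^{D|\omega-\omega'|}$ for one complete system of inverse branches $h_i$. Differentiating gives (H2) on a dense set, hence everywhere because $g$ is $C^2$. Ergodicity is stated there as contraction of total variation distance by the factor $C\lambda^n$ in $n$ steps. Applying this to two Dirac masses gives (H4).

### The known result

**Theorem A** ([GMT, Theorem 2.1]). *Let $X$ be a torus and assume (H1)–(H4). For every $\varepsilon>0$ there is $\sigma_0$, depending only on $\varepsilon$, the dimensions and $D,L,C,\lambda$, with the following property. If $\sigma>\sigma_0$, there are $\tilde C>0$, $\tilde\lambda\in(0,1)$ and a probability measure $\bar\eta$ on $X$ such that*
$$\left|\iint\varphi(\pi_2F^n(\omega,x))\,\psi(x)\,d\omega\,dx-\bar\eta(\varphi)\int\psi\,dx\right|\le C_{\varphi,\psi}\,(\tilde C\tilde\lambda^n+\varepsilon)$$
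*for all $n$, all Lipschitz $\varphi$ and all $\psi\in L^1(X)$. The constant $C_{\varphi,\psi}$ does not depend on $n$ or $\varepsilon$.*

The proof in [GMT] is the only one I know. All references to it and comparisons with it concern the arXiv version. For $g(\omega)=\sigma\omega \bmod 1$, a remark at the end of its Section 3 notes that $\varepsilon$ can be taken to be a negative power of $\sigma$. Theorems on exact decay for skew products, such as those in [K, AB], use other hypotheses. Exact decay can fail under (H1)–(H4), as Section 3.3 shows.

### What is new

The main contribution is a much shorter proof. It gives the following stronger statement.

**Theorem B.** *Assume (H1)–(H4) and $\sigma\ge2L$. There is a probability measure $\bar\eta$ on $X$ such that, for every $x\in X$, every $n\ge0$ and every Lipschitz $\varphi:X\to\mathbb R$,*
$$\left|\int\varphi(\pi_2F^n(\omega,x))\,dm(\omega)-\bar\eta(\varphi)\right|\le\big(2\theta^n+B\sigma^{-\gamma}\big)\,(\operatorname{osc}\varphi+\operatorname{Lip}\varphi).$$
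*The constants $\theta\in(0,1)$ and $B,\gamma>0$ are explicit and depend only on $d,D,L,C,\lambda$.*

**Theorem B implies Theorem A.** Put $M=1+\operatorname{diam}X$, so that $\operatorname{osc}\varphi+\operatorname{Lip}\varphi\le M\operatorname{Lip}\varphi$. Integrating against $\psi(x)\,dx$ gives Theorem A with
$$C_{\varphi,\psi}=\|\psi\|_{L^1}\operatorname{Lip}\varphi,\qquad\tilde C=2M,\qquad\tilde\lambda=\theta,\qquad\sigma_0=\max\{2L,(MB/\varepsilon)^{1/\gamma}\}.$$
In particular, $\tilde C$ and $\tilde\lambda$ depend on neither $\varepsilon$ nor $\sigma$.

**Comparison and credit.** The proof in [GMT, Section 4] builds an invariant class of measures whose disintegrations are Lipschitz in the Wasserstein metric. It coarse-grains these measures into vectors of measures, and approximates $F_*$ by a matrix of averaged transfer operators. It also waits for the base marginal to approach $\nu$, using exponential mixing of $g$. This takes five propositions, four lemmas and a corollary, supported by appendices on disintegration and on the Wasserstein distance.

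I keep their overall plan, which is to compare $F$ over a bounded time window with a Markov model that dominates a multiple of the independent one. The simplification comes from two changes.

1. The Markov model lives on $\Omega\times X$ itself and leaves $f$ untouched. The domination is then immediate.
2. The comparison is made from a single initial point $x$, one inverse branch at a time. No regularity of measures has to be propagated.

As a result, the proof uses no disintegration theorem, invariant class of measures, Wasserstein estimates, operator matrices or mixing theorem for $g$. Resampling inside cells is in the spirit of Ulam's method [U], and Lemma 1 is Doeblin's classical argument. Combining a finite-time error with geometric ergodicity is a standard device for perturbed Markov chains [SS]. These arguments are all given in full below.

## 2. Proof of Theorem B

### Step 1. Bounded distortion

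The map $g^n$ is a covering, and the fundamental domain $[0,1)^d$ is convex. So $g^n$ has a complete system of smooth inverse branches $[0,1)^d\to\Omega$. Call their images *$n$-cells*. For each $n$ the $n$-cells partition $\Omega$, and the only $0$-cell is $\Omega$. The map $g$ sends each $(n+1)$-cell bijectively onto an $n$-cell. We do not need these partitions to be nested. Write $m_W$ for normalized Lebesgue measure on a cell $W$.

Pulling back line segments of $[0,1)^d$ and using (H1) and (H2), we get, for every $n$-cell $W$ with $n\ge1$,
$$\operatorname{diam}W\le\sqrt d\,\sigma^{-n},\qquad\operatorname{osc}_W\log J\le D\sqrt d\,\sigma^{1-n}.\tag{1}$$

Put $a=2D\sqrt d$, and let $W$ be an $(n+k)$-cell. The log-Jacobian of $g^n$ is $\sum_{j<n}\log J\circ g^j$. By (1), its oscillation on $W$ is at most $D\sqrt d\sum_{i\ge k}\sigma^{-i}\le a\sigma^{-k}$. The change of variables formula therefore gives
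$$e^{-a\sigma^{-k}}\,m_{g^nW}\ \le\ g^n_*m_W\ \le\ e^{a\sigma^{-k}}\,m_{g^nW}.\tag{2}$$

Take $k=0$ and average over $W$. This gives $g^n_*m\le e^am$ for all $n$. Any weak limit point of $\frac1n\sum_{j<n}g^j_*m$ is thus an invariant probability measure bounded by $e^am$, and so it equals $\nu$. Hence $\nu\le e^am$. Using (2) again, every $1$-cell $I$ satisfies
$$g_*m_I\ \ge\ e^{-a}m\ \ge\ c\,\nu,\qquad c:=e^{-2a}.\tag{3}$$

### Step 2. The resampled system mixes

Let $I(\omega)$ be the $1$-cell containing $\omega$. For bounded Borel $u:\Omega\times X\to\mathbb R$, define
$$Ku(\omega,x)=\int u\big(g(\xi),f(\omega,x)\big)\,dm_{I(\omega)}(\xi).$$
This Markov chain moves like $F$, except that $g$ is applied to a uniformly random point of $I(\omega)$ instead of $\omega$. We regard functions on $X$ as functions on $\Omega\times X$.

Fix an integer $r\ge2$ with $C\lambda^{r-1}\le\frac12$, and put $\theta=(1-c^r/2)^{1/r}$.

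**Lemma 1.** *There is a probability measure $\bar\eta$ on $X$ such that, for all $n\ge0$ and all continuous $\varphi:X\to\mathbb R$,*
$$\sup|K^n\varphi-\bar\eta(\varphi)|\le2\theta^n\operatorname{osc}\varphi.$$

*Proof.* Let $\bar u(x)=\int u(\xi,x)\,d\nu(\xi)$ and $Ru=\bar u\circ f$. Since $\overline{Ru}=P\bar u$, we have $R^ru=(P^{r-1}\bar u)\circ f$. So (H4) gives $\operatorname{osc}R^ru\le\frac12\operatorname{osc}u$.

By (3), $Ku\ge cRu$ whenever $u\ge0$. Hence $K^r-c^rR^r$ is a positive operator. It sends $1$ to $1-c^r$, so it multiplies oscillations by at most $1-c^r$. Therefore
$$\operatorname{osc}K^ru\le\Big(1-c^r+\frac{c^r}2\Big)\operatorname{osc}u=\theta^r\operatorname{osc}u.$$

The intervals $[\inf K^n\varphi,\sup K^n\varphi]$ are nested. Since $\theta^r\ge\frac12$, their lengths are at most $\theta^{r\lfloor n/r\rfloor}\operatorname{osc}\varphi\le2\theta^n\operatorname{osc}\varphi$. Their common point $\lim_nK^n\varphi$ is a positive linear functional of $\varphi$ that sends $1$ to $1$. By the Riesz representation theorem, it is given by a probability measure $\bar\eta$. ∎

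### Step 3. The true system follows the resampled one

Fix $x\in X$. Write $F^n(\omega,x)=(g^n\omega,x_n(\omega))$, and let $\mu_n$ be the law of this point when $\omega$ has law $m$. For bounded Borel $u$, put
$$\operatorname{Lip}_Xu=\sup_\omega\operatorname{Lip}u(\omega,\cdot),\qquad\|u\|=\operatorname{osc}u+\operatorname{Lip}_Xu.$$
No regularity in $\omega$ is required. The definition of $K$ and (H3) give
$$\|Ku\|\le L\|u\|.\tag{4}$$

**Lemma 2.** *Let $A=2\sqrt d\max\{L,D\}$. For all $n\ge0$ and all $u$ with $\|u\|<\infty$,*
$$|\mu_{n+1}(u)-\mu_n(Ku)|\le A\|u\|/\sigma.$$

*Proof.* Let $W$ be an $(n+1)$-cell, so that $I=g^nW$ is a $1$-cell. We make two observations.

*First, $x_{n+1}$ is almost constant on $W$.* Let $\delta_j=\operatorname{diam}x_j(W)$. Then $\delta_0=0$, and (H3) and (1) give $\delta_{j+1}\le L(\delta_j+\sqrt d\,\sigma^{j-n-1})$ for $j\le n$. Since $\sigma\ge2L$,
$$\delta_{n+1}\le\sqrt d\sum_{i\ge1}(L/\sigma)^i\le A/\sigma.$$

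*Second, $g^n_*m_W$ is almost uniform on $I$.* By (2) with $k=1$, we have $g^n_*m_W\ge e^{-a/\sigma}m_I$. So these two probability measures differ on any set by at most $1-e^{-a/\sigma}\le A/\sigma$.

Now fix $\omega\in W$, and consider
$$\int u\big(g(g^n\zeta),x_{n+1}(\zeta)\big)\,dm_W(\zeta).$$
Replace $x_{n+1}(\zeta)$ by $x_{n+1}(\omega)$. This changes the integral by at most $(A/\sigma)\operatorname{Lip}_Xu$. Then replace the law of $\xi=g^n\zeta$ by $m_I$. This changes it by at most $(A/\sigma)\operatorname{osc}u$. The result is
$$\int u\big(g(\xi),x_{n+1}(\omega)\big)\,dm_I(\xi)=Ku\big(F^n(\omega,x)\big).$$
Averaging over $\omega\in W$, we obtain
$$\left|\int\big(u\circ F^{n+1}-(Ku)\circ F^n\big)(\omega,x)\,dm_W(\omega)\right|\le A\|u\|/\sigma.\tag{5}$$
Multiply by $m(W)$ and sum over $W$. ∎

### Step 4. Telescoping over the last $N$ steps

For $0\le N\le n$,
$$\mu_n(\varphi)-\mu_{n-N}(K^N\varphi)=\sum_{j=0}^{N-1}\Big[\mu_{n-j}(K^j\varphi)-\mu_{n-j-1}(K^{j+1}\varphi)\Big].$$
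By Lemma 2 and (4), the $j$-th term is at most $AL^j\|\varphi\|/\sigma$ in absolute value. Also $\sum_{j<N}L^j\le L^N$, because $L\ge2$. Together with Lemma 1, this gives
$$|\mu_n(\varphi)-\bar\eta(\varphi)|\le\big(2\theta^N+AL^N/\sigma\big)\|\varphi\|.$$

Put
$$t=\frac{\log\sigma}{\log(L/\theta)},\qquad\gamma=\frac{\log(1/\theta)}{\log(L/\theta)},$$
so that $\theta^t=L^t/\sigma=\sigma^{-\gamma}$. Take $N=\min\{n,\lceil t\rceil\}$. Then $\theta^N\le\theta^n+\sigma^{-\gamma}$ and $L^N/\sigma\le L\sigma^{-\gamma}$. This proves Theorem B with $B=2+AL$, and hence Theorem A. ∎

## 3. Complements

Nothing in this section is needed for Theorems A and B. The first two parts recover the further statements that [GMT] makes alongside its main theorem. The third shows that the error term is necessary.

### 3.1. No distortion

If $J$ is constant, then $g_*m_I=m=\nu$ for every $1$-cell $I$. So $K=R$ and $K^n\varphi=(P^{n-1}\varphi)\circ f$. Hence $\bar\eta$ is the stationary measure of $P$.

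### 3.2. Approximate memory loss

Let $\mu(d\omega,dx)=\rho(\omega)\,m(d\omega)\,\kappa_\omega(dx)$ be a probability measure, where the $\kappa_\omega$ are probability measures on $X$. Assume that $\log\rho$ is $b$-Lipschitz and that, for all Lipschitz $\varphi$,
$$|\kappa_\omega(\varphi)-\kappa_{\omega'}(\varphi)|\le\ell\,|\omega-\omega'|\operatorname{Lip}\varphi.$$
This is the type of initial measure used in [GMT, Proposition 4.5]. We claim that the bound of Theorem B holds for
$$\left|\int\varphi\circ\pi_2\circ F^n\,d\mu-\bar\eta(\varphi)\right|,$$
with $A$ replaced by $A+2\sqrt d\,(b+\ell L)$ in the formula for $B$.

Only Lemma 2 needs checking, now for $\mu_n=F^n_*\mu$. The function $v=u\circ F^{n+1}-(Ku)\circ F^n$ satisfies $|v|\le\|u\|$ and $\operatorname{Lip}_Xv\le2L^{n+1}\|u\|$. Fix an $(n+1)$-cell $W$ and a point $\omega_0\in W$. Integrate $v$ against $\mu$ conditioned on $W\times X$, and make two replacements.

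- Replace each $\kappa_\omega$ by $\kappa_{\omega_0}$. By (1), this costs at most $2\ell\sqrt d\,(L/\sigma)^{n+1}\|u\|\le2\ell L\sqrt d\,\|u\|/\sigma$.
- Replace the conditional law of $\omega$ by $m_W$. That law is at least $e^{-b\sqrt d/\sigma}m_W$, so this costs at most $2b\sqrt d\,\|u\|/\sigma$.

What remains is $\int v\,d(m_W\otimes\kappa_{\omega_0})$. By (5), its absolute value is at most $A\|u\|/\sigma$. Averaging over $W$ proves the claim.

### 3.3. The error term cannot be removed

Let $\Omega=X=\mathbb T$ and $g(\omega)=\sigma\omega\bmod1$, with $\sigma\ge2$ an integer. Define $\Psi:\mathbb R\to\mathbb R$ by $\Psi(s)=\min\{2s,1\}$ on $[0,1]$ and $\Psi(s+1)=\Psi(s)+1$. Set
$$f(\omega,x)=x+\tau(\omega),\qquad\tau(\omega)=\frac{\Psi(\sigma\omega)-\Psi(\omega)}{\sigma-1}.$$
The circle map $\tau$ has degree one, so it is onto. It is also $4$-Lipschitz, so $\tau_*m\ge m/4$. Thus (H1)–(H4) hold for every such $\sigma$, with $L=4$, $C=1$, $\lambda=3/4$ and any $D$.

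Take $\varphi(x)=\psi(x)=\cos\big(2\pi(\sigma-1)x\big)$. We have
$$(\sigma-1)x_n(\omega)=(\sigma-1)x+\Psi(\sigma^n\omega)-\Psi(\omega)\pmod 1.$$
Since $g$ is mixing,
$$\iint\varphi(\pi_2F^n(\omega,x))\,\psi(x)\,d\omega\,dx=\frac12\operatorname{Re}\int_0^1e^{2\pi i(\Psi(\sigma^n\omega)-\Psi(\omega))}\,d\omega\ \longrightarrow\ \frac12\left|\int_0^1e^{2\pi i\Psi(\omega)}\,d\omega\right|^2=\frac18.$$
But $\int\psi\,dx=0$, so the correlations do not decay. Here $\|\psi\|_{L^1}\operatorname{Lip}\varphi=4(\sigma-1)$. With this choice of $C_{\varphi,\psi}$, the error in Theorem A is at least $1/(32(\sigma-1))$. So Theorem B cannot hold for these data with any $\gamma>1$. I do not claim that the exponent found in Step 4 is optimal.
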